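\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,stmaryrd,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\val}{\operatorname{val}}
\allowdisplaybreaks
\title{The Strong Coordination Capacity Region of Line Networks Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study strong coordination over a multi-hop line network. The first node is handed an i.i.d.\ action, and the other nodes use hop-by-hop messages and randomness to imitate a prescribed memoryless source. The capacity region is known for two nodes, and for any number of nodes when common randomness is plentiful. We show that in general it is uncomputable, already for three nodes. No algorithm determines the optimal rates on the two links to within any fixed number of bits. This holds at every fixed rate of common randomness, including zero, even when local randomness is unlimited and the target has full support. Consequently, the region has no single-letter characterization with computable cardinality bounds, not even an approximate one. The proof constructs targets for which every nearly optimal code contains a finite action of a free group, and then appeals to the undecidability of subgroup tests.
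\end{abstract}

\section{Introduction}
When the agents of a distributed system must act in concert, the purpose of communication is to shape the joint statistics of what they do. Cuff, Permuter and Cover~\cite{CPC} formalized this goal in two ways:
\begin{itemize}
\item \emph{empirical} coordination asks that the joint type of the actions be close to a target distribution; and
\item \emph{strong} coordination asks that the whole block of actions be close in total variation to an i.i.d.\ sample from the target.
\end{itemize}
For two nodes, the cost of strong coordination is well understood. Without common randomness it is Wyner's common information~\cite{Wyner}, and the full trade-off between communication and common randomness has a single-letter form~\cite{Cuff,BDHSW}.

The simplest network with more than one hop is the line. Bloch and Kliewer~\cite{BK} gave inner and outer bounds for three nodes, which differ by one Markov condition and agree when common randomness is unlimited. Satpathy and Cuff~\cite{SC} solved the variant in which the messages must be independent of the actions. Vellambi, Kliewer and Bloch~\cite{VKB} treated lines of any length and also accounted for local randomness. They built a layered scheme from channel resolvability codes and proved it optimal in three regimes: plentiful common randomness, intermediate nodes whose messages use no local randomness, and Markov actions without common randomness. The general capacity region was left open, as was the design of codes whose messages on different hops are correlated in a controlled way.

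In this work, we show that no computable answer to the general problem exists. Specifically, for every line with at least three nodes:
\begin{itemize}
\item no algorithm approximates the capacity region to within any fixed number of bits;
\item this remains so at every fixed rate of common randomness, with unlimited local randomness, and for targets of full support; and
\item every single-letter or finite-letter formula with computable cardinality bounds is wrong by an unbounded amount on some targets.
\end{itemize}
Three nodes is thus the exact point at which the problem changes character.

The closest earlier results concern network coding. Li~\cite{Li} proved that its exact solvability is undecidable, and K\"uhne and Yashfe~\cite{KY} proved a related result for entropic matroids. There the network or matroid grows with the instance. Here the network is fixed, only the target varies, and even coarse approximation is impossible. For fixed small problems, recent work shows that Marton's inner bound is not optimal~\cite{HLL} and that Wyner's common information is NP-hard to compute~\cite{BV}. What a single-letter characterization should mean is discussed in~\cite{Korner,LiFO}.

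Our source of undecidability is the theorem on subgroup tests of Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV,BCV}, which builds on $\mathsf{MIP}^*=\mathsf{RE}$~\cite{JNVWY}. We use it as a black box. We also borrow the use of disjointness patterns to bound common information~\cite{BP}, Marton's coordinate-by-coordinate coupling~\cite{Marton}, and the Fourier analysis of the linearity test~\cite{BLR,BCHKS}.

Section~\ref{sec:not} fixes notation and Section~\ref{sec:def} defines the problem. Section~\ref{sec:res} states the results and carries out the reduction, and Section~\ref{sec:con} concludes. The longer proofs are in the appendices.

\section{Notation}\label{sec:not}
All alphabets are finite and logarithms are binary. We write $\llbracket 1,n\rrbracket=\{1,\ldots,n\}$, $\mathsf{unif}(\mc X)$ for the uniform pmf on $\mc X$, $\mathsf{supp}(P)$ for the support of $P$, and $D(\cdot\|\cdot)$ for relative entropy. Distances between pmfs are in total variation. For a family of random variables (RVs) $(\xi_s)$ and a possibly random set $\mc K$ of indices, $\xi_{\mc K}$ denotes the set $\mc K$ together with the values $(\xi_s)_{s\in\mc K}$. A \emph{uniform subset} contains each element independently with probability $1/2$.

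\section{Problem Definition}\label{sec:def}
We use the model of~\cite{VKB}. There are $\h$ nodes and a target pmf $\Q$ on $\mc X=\mc X_1\times\cdots\times\mc X_\h$. Node~1 observes $X_1^n\sim\Q_{X_1}^{\otimes n}$, and Node~$j$ can send one message to Node~$j+1$.

\begin{definition}
A code of length $n$ at rates $(\R_c,\R_1,\ldots,\R_{\h-1},\rho_1,\ldots,\rho_\h)$ uses common randomness $M_c$ of $n\R_c$ bits and local randomness $M_j$ of $n\rho_j$ bits at Node~$j$. These are uniform, mutually independent, and independent of $X_1^n$. The messages and actions are
\begin{align*}
I_1&=\psi_1(M_1,X_1^n,M_c),\\
I_j&=\psi_j(M_j,I_{j-1},M_c), && 1<j<\h,\\
\hat X_j^n&=\phi_j(M_j,I_{j-1},M_c), && 1<j\le\h,
\end{align*}
where $I_j\in\llbracket1,2^{n\R_j}\rrbracket$. It is an \emph{$\varepsilon$-code} if the law of $(X_1^n,\hat X_2^n,\ldots,\hat X_\h^n)$ is within $\varepsilon$ of $\Q^{\otimes n}$.
\end{definition}

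\begin{definition}
The \emph{capacity region} is the closure of the set of rate tuples at which $\varepsilon$-codes exist for every $\varepsilon>0$. For $\h=3$, let $\mc C(\Q)$ be the region of triples $(\R_c,\R_1,\R_2)$ defined in the same way when the nodes may randomize privately without restriction.
\end{definition}

\begin{remark}\label{rem:local}
A randomized map with at most $2^{nr}$ outputs can be simulated from a uniform seed of any rate above $r$, with an error that vanishes as $n$ grows. Also, $n$ can be made large by concatenating copies of a very accurate code. Hence $\mc C(\Q)$ is the slice of the capacity region obtained by setting every $\rho_j$ to any value of at least $\R_1+\R_2+\log|\mc X|+1$.
\end{remark}

\section{Results}\label{sec:res}
\subsection{Uncomputability of the Capacity Region}

\begin{theorem}\label{thm:main}
Let $\h=3$ and fix any $\Delta\ge0$. There is no algorithm that, given a rational pmf $\Q$ of full support and integers $\R_1,\R_2$,
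\begin{itemize}
\item[1.] never halts if $(0,\R_1,\R_2)\in\mc C(\Q)$; and
\item[2.] halts if $(\Delta,\R_1+\Delta,\R_2+\Delta)\notin\mc C(\Q)$.
\end{itemize}
\end{theorem}

An algorithm that approximated the optimal link rates at some fixed $\R_c$ to within a constant would give such an algorithm for a large enough $\Delta$. So would any computable sequence of outer bounds converging to the region. Neither can therefore exist. The result extends to $\h>3$ by giving the extra nodes constant actions.

By a \emph{finite-letter description} we mean an algorithm that, given the action alphabets, outputs an integer $k$ and three finite lists: alphabets for auxiliary RVs, conditional independence constraints, and non-strict linear inequalities with rational coefficients in the rates and the joint entropies. It describes the set $\mc I(\Q)$ of rate tuples that satisfy the inequalities for some joint pmf that obeys the constraints and has action marginal $\Q^{\otimes k}$. Single-letter regions with computable cardinality bounds are the case $k=1$.

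\begin{corollary}\label{cor}
Let $\h\ge3$ and let $\Delta\ge0$ be an integer. No finite-letter description has the property that, for every $\Q$, adding $\Delta$ to all rates maps the capacity region into $\mc I(\Q)$ and maps $\mc I(\Q)$ into the capacity region.
\end{corollary}
\begin{IEEEproof}
For rational $\Q$, the allowed joint pmfs form a compact semialgebraic set, of which arbitrarily fine nets can be computed. If a rational tuple is outside $\mc I(\Q)$, then by compactness every allowed pmf violates some inequality by a uniform margin, and a fine enough net certifies this. Given $(\Q,\R_1,\R_2)$, complete $(0,\R_1,\R_2)$ to a rate tuple using Remark~\ref{rem:local}, add $\Delta$ to all rates, and search for such a certificate. If the description had the stated property, this search would contradict Theorem~\ref{thm:main} with $2\Delta$ in place of $\Delta$.
\end{IEEEproof}

The proof of Theorem~\ref{thm:main} consists of three tasks.
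\begin{itemize}
\item \underline{\textsf{Task} 1}: Design a target that forces the two messages to describe two \emph{hidden} sequences $Y^n$ and $W^n$ obeying a prescribed relation, although the actions reveal only a part of them.
\item \underline{\textsf{Task} 2}: Design a relation under which $Y^n$ and $W^n$ can both be cheap to describe only if data is copied between time instants along a matching.
\item \underline{\textsf{Task} 3}: Read the matching as a permutation action of a free group, and use the copied data to check a subgroup test.
\end{itemize}

\subsection{Forcing Hidden Variables (\textsf{Task} 1)}
Let $P$ be a pmf on $\mc V\times\mc Y\times\mc W$ under which $V$ is uniform. Given $(V,Y,W)\sim P$, draw independent random subsets $A,A'\subseteq\mc Y$ and $B,B'\subseteq\mc W$. The sets $A,A'$ contain $Y$, the sets $B,B'$ contain $W$, and every other element is included independently with probability $1/4$. Let $\Q_P$ be the law of
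\begin{equation}
X_1=A,\qquad X_2=(V,A',B'),\qquad X_3=B,
\end{equation}
and let $\Q_P^\beta=(1-\beta)\Q_P+\beta\,\mathsf{unif}(\mc X)$.

Each set carries at most two bits about $(Y,W)$. Nevertheless, $\Q_P$ vanishes unless $A\cap A'$ and $B\cap B'$ contain a pair compatible with $V$. The next theorem shows that a code can avoid these zeros only by describing such a pair.

\begin{theorem}\label{thm:hidden}
The following hold for every $P$ as above.
\begin{itemize}
\item[A.] Let $(V^b,Y^b,W^b)$ be a random block with $V^b$ uniform, and let $P^*$ be the average of its $b$ letter marginals. Suppose that $(1-\delta)P^*\le P$ entrywise, where $0\le\delta<1$ and $\delta\log|\mc V\times\mc Y\times\mc W|\le1$. Then, for all $\beta\le1/(10\log|\mc X|)$,
\[
\big(0,\ \tfrac1bH(Y^b)+10,\ \tfrac1bH(W^b)+10\big)\in\mc C(\Q_P^\beta).
\]
\item[B.] Suppose that $(\R_c,\R_1,\R_2)\in\mc C(\Q_P^\beta)$ for arbitrarily small $\beta>0$. Then there exist $n$, an RV $M$, and a random block $(V^n,Y^n,W^n)$ with every letter in $\mathsf{supp}(P)$, such that
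\begin{align*}
\tfrac1nH(V^n|M)&\ge\log|\mc V|-5,\\
\tfrac1nH(Y^n|M)&\le\R_c+\R_1+\log(\R_c+\R_1+3)+3,\\
\tfrac1nH(W^n|M)&\le\R_c+\R_2+\log(\R_c+\R_2+3)+3.
\end{align*}
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:hidden}.
\end{IEEEproof}

\subsection{Forcing a Matching (\textsf{Task} 2)}
The relation is built from \emph{slots}, whose sizes depend on a large integer $m$. A slot $s$ holds a \emph{label} $\lambda_s=(\alpha_s,\kappa_s,p_s)$, a \emph{word} $\omega_s=(w_s,u_s)$, and a \emph{tag} $t_s=T_{\lambda_s}(\omega_s)$. Here $T$ is a family of hash functions indexed by the labels. Each slot is either \emph{left} or \emph{right}, and this determines which of its parts will be visible in $V$. Table~\ref{tab} gives the details, with $c$ a constant that does not depend on $m$.

\begin{table}[h]
\caption{The Parts of a Slot}\label{tab}
\centering
\begin{tabular}{||c|c|c|c|c|c|c||}
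\hline
Part & $\alpha_s$ & $\kappa_s$ & payload $p_s$ & $w_s$ & $u_s$ & $t_s$\\ \hline
Length in bits & $m^6$ & $m^5$ & $cm^4$ & $m^3$ & $m^2$ & $m$\\ \hline
Stored in & $Y$ & $Y$ & $Y$ & $W$ & $W$ & $Y$\\ \hline
Visible in slots that are & left & right & -- & right & left & --\\ \hline
\end{tabular}
\end{table}

Let $\ell=m^3+m^2$ be the length of a word. Given a pmf $\pi$ on pairs of words, call a pair \emph{light} if each of its two words has marginal probability at most $2^{-3m}$. We need hash functions that behave generically on every $\pi$, apart from a short list of labels.

\begin{lemma}\label{lem:hash}
For all $m$ above a computable threshold, one can compute a family $T$ with the following property. For every $\pi$ there is a set $\mc E(\pi)$ of at most $2^{3\ell}$ labels such that, for all $\lambda,\lambda'\notin\mc E(\pi)$ and all tags $t,t'$,
\begin{equation}\label{eq:hash}
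\pi\{(\omega,\omega')\text{ light}:\ T_\lambda(\omega)=t,\ T_{\lambda'}(\omega')=t'\}\le
\begin{cases}2^{2-m},&\lambda=\lambda',\\ 2^{3-2m},&\lambda\ne\lambda'.\end{cases}
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:hash}.
\end{IEEEproof}

Fix such a family. Consider a set $\mc L$ of $N$ left slots and a set $\mc R$ of $N$ right slots, all with random contents. Write $Z_s=(\lambda_s,t_s)$, and let $\bl$, $\bo$ and $\bZ$ collect the $\lambda_s$, $\omega_s$ and $Z_s$ of all slots.

\begin{example}
Match the left slots to the right slots, and give both slots of each pair the same uniformly random label and word. The visible parts $(\alpha_{\mc L},u_{\mc L},\kappa_{\mc R},w_{\mc R})$ are then jointly uniform. The two tags of a pair coincide, so $I(\bo;\bZ)\le mN$, although there are $2N$ tags.
\end{example}

The next theorem is the core of the proof. It shows that this saving cannot be obtained without copying labels along a matching. Asymptotic notation refers to $m\to\infty$, and $N\ge1$ may depend on $m$ arbitrarily.

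\begin{theorem}\label{thm:match}
Suppose that, for some RV $M$,
\begin{align}
H(\alpha_{\mc L},u_{\mc L},\kappa_{\mc R},w_{\mc R}|M)&\ge N(m^6+m^2+m^5+m^3)-o(mN),\label{eq:H1}\\
I(\bo;\bZ|M)&\le mN+o(mN).\label{eq:H2}
\end{align}
Then there is a random bijection $\tau:\mc R\to\mc L$ such that
\[
I(\bl;\tau|M)=O(m^3N)\quad\text{and}\quad\E\,\big|\{i\in\mc R:\lambda_i\ne\lambda_{\tau(i)}\}\big|=o(N).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:match}, which uses the lemma in Appendix~\ref{app:score}.
\end{IEEEproof}
The bound on $I(\bl;\tau|M)$ is essential. It prevents $\tau$ from simply pairing labels that happen to be equal.

\subsection{Encoding a Subgroup Test (\textsf{Task} 3)}
A \emph{subgroup test} $\mc T=(\mc S,K,\mc D)$ consists of a finite set $\mc S$, a finite subset $K$ of the free group on $\mc S$, and a family $\mc D$ of subsets of $K$. Assigning to each $s\in\mc S$ a permutation $x\mapsto xs$ of a finite set defines a \emph{finite action}. A point $x$ \emph{passes} if $\{g\in K:xg=x\}\in\mc D$. The \emph{sofic value} $\val(\mc T)$ is the supremum, over finite actions, of the fraction of points that pass.

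\begin{theorem}[\cite{BCLV,BCV}]\label{thm:BCLV}
There is an algorithm that maps a Turing machine to a subgroup test $\mc T$ such that $\val(\mc T)=1$ if the machine halts, and $\val(\mc T)<1$ if it does not.
\end{theorem}
This is the main theorem of~\cite{BCV} composed with the reduction from tailored games to subgroup tests in~\cite{BCLV}. A test in~\cite{BCLV} draws one of finitely many challenges at random. Requiring a point to pass all challenges of positive probability gives the form above, and does not affect whether the value is $1$.

\subsubsection{Construction of the Target}
Fix $\mc T$, and let $e$ be the identity of the free group. Let $\mc B$ be a ball of radius at least one around $e$ that contains $K$, and let $\mc B_s=\{g\in\mc B:sg\in\mc B\}$. A \emph{pattern} is a colouring $\gamma:\mc B\to\llbracket1,|\mc B|^2\rrbracket$ such that $\{g\in K:\gamma(g)=\gamma(e)\}\in\mc D$. Let $\mc G$ be the set of patterns. We may assume that it is nonempty, since otherwise no point can pass. For a pmf $f$ on $\mc G$, define $P_{m,f}$ as follows.
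\begin{itemize}
\item[\textbf{\texttt{A1}}] Draw $\gamma\sim f$.
\item[\textbf{\texttt{A2}}] Give each colour an independent uniform \emph{identifier} of $m^4$ bits. For $g\in\mc B$, let $z(g)$ consist of the colour $\gamma(g)$ and its identifier. Let $\iota$ be the identifier in $z(e)$.
\item[\textbf{\texttt{A3}}] For each $s\in\mc S$, create a left slot with payload $(s,(z(sg))_{g\in\mc B_s})$ and a right slot with payload $(s,(z(g))_{g\in\mc B_s})$. Draw $(\alpha,\kappa,w,u)$ uniformly and independently for each slot, except that the two slots of $s$ receive the same values if $\gamma(s)=\gamma(e)$. Compute the tags.
\item[\textbf{\texttt{A4}}] Let $Y$ consist of $z$ and all labels and tags. Let $W$ consist of all words. Let $V$ consist of $\iota$ and the visible parts of all slots.
\end{itemize}
Then $V$ is uniform and is a function of $(Y,W)$. Put
\[
r_1=m^4+|\mc S|(m^6+m^5+m),\qquad r_2=|\mc S|(m^3+m^2),
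\]
so that $\log|\mc V|=r_1+r_2-|\mc S|m$. The alphabets do not depend on $f$. Let $\mc F_m$ be the finite set of pmfs on $\mc G$ whose values are multiples of $\delta/|\mc G|$, where $\delta=1/\lceil\log|\mc V\times\mc Y\times\mc W|\rceil$. Write $\Q_{m,f}^\beta$ for the target built from $P_{m,f}$.

\subsubsection{Achievability}
\begin{lemma}\label{lem:comp}
If $\val(\mc T)=1$, then for each $m$ above the threshold of Lemma~\ref{lem:hash} there is $f\in\mc F_m$ such that $(0,r_1+11,r_2+11)\in\mc C(\Q^\beta_{m,f})$ for all $\beta\le1/(10\log|\mc X|)$.
\end{lemma}
\begin{IEEEproof}
Take an action on a finite set $\mc O$ in which the number $b$ of passing points satisfies $|\mc O|r_1/b\le r_1+1$. Colour $\mc O$ greedily with $|\mc B|^2$ colours so that any two distinct points of the form $xg,xg'$, with $g,g'\in\mc B$, get different colours. Give each point an independent uniform identifier. Give each edge $(x,s)\in\mc O\times\mc S$ independent uniform values $(\alpha,\kappa,w,u)$.

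Build one letter for each point $x$. Let $z_x(g)$ be the colour and identifier of $xg$, and place the values of the edge $(x,s)$ in the left $s$-slot of $x$ and in the right $s$-slot of $xs$. These two slots have equal labels and words, and hence equal tags. So the $Y$-letters have joint entropy at most $|\mc O|r_1$, and the $W$-letters at most $|\mc O|r_2$. Each identifier and each part of each edge is visible exactly once, so the $V$-letters are jointly uniform.

Keep only the $b$ letters of passing points. Their entropies per letter are at most $r_1+1$ and $r_2+1$. Each has the law given by \textbf{\texttt{A2}}--\textbf{\texttt{A4}} for a fixed pattern, so their average marginal is $P_{m,f^*}$ for some $f^*$. Rounding $(1-\delta)f^*$ up to multiples of $\delta/|\mc G|$ adds mass at most $\delta$. Hence some $f\in\mc F_m$ satisfies $f\ge(1-\delta)f^*$, and Theorem~\ref{thm:hidden}.A applies.
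\end{IEEEproof}

\subsubsection{Converse}
\begin{lemma}\label{lem:sound}
Fix $\Delta\ge0$. If $\val(\mc T)<1$, then for all large $m$, all $f\in\mc F_m$, and all sufficiently small $\beta>0$,
\[
(\Delta,\ r_1+11+\Delta,\ r_2+11+\Delta)\notin\mc C(\Q^\beta_{m,f}).
\]
\end{lemma}
\begin{IEEEproof}
Suppose not. For infinitely many $m$, Theorem~\ref{thm:hidden}.B then gives $M$ and $(V^n,Y^n,W^n)$ with $H(V^n|M)\ge n(\log|\mc V|-5)$ and
\[
I(Y^n;W^n|M)\le H(Y^n|M)+H(W^n|M)-H(V^n|M)\le|\mc S|mn+O(n\log m).
\]
The $n$ letters contain $N=|\mc S|n$ slots of each side, and these satisfy \eqref{eq:H1} and \eqref{eq:H2}. Let $\tau$ be given by Theorem~\ref{thm:match}, and let $G=\{i\in\mc R:\lambda_i=\lambda_{\tau(i)}\}$.

We define an action on the set $\llbracket1,n\rrbracket$ of letters. If $i\in G$ is the right $s$-slot of letter $y$, then $\tau(i)$ is the left $s$-slot of some letter $x$, because the label records $s$. Put $xs=y$, and call this edge \emph{good}. Extend these partial injections to permutations by a fixed rule. In expectation, all but $o(n)$ edges are good.

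On a good edge, equality of the payloads gives $z_x(sg)=z_{xs}(g)$ for $g\in\mc B_s$. Suppose that all edges traversed from $x$ by the reduced words of $\mc B$ are good, which holds for all but $o(n)$ letters in expectation. Induction on the length of $g$, using the identity backwards for inverse generators, gives
\[
z_x(g)=z_{xg}(e),\qquad g\in\mc B.
\]
Thus $xg=x$ implies $\gamma_x(g)=\gamma_x(e)$. Conversely, $\gamma_x(g)=\gamma_x(e)$ implies $\iota_{xg}=\iota_x$. Since $\gamma_x$ is a pattern, $x$ passes unless it belongs to
\[
O_g=\{x:xg\ne x,\ \iota_{xg}=\iota_x\}
\]
for some $g\in K$.

It remains to show that these sets are small. Given the action and $O_g$, at least $|O_g|/2$ identifiers are copies of the remaining ones, as one sees on each cycle of $x\mapsto xg$. Hence
\[
H(\iota^n|M,\tau,G,O_g)\le m^4\big(n-\tfrac12\E|O_g|\big).
\]
On the other hand, $\iota^n$ is a part of $V^n$ and a function of $\bl$, and the sets $G$ and $O_g$ take $O(n)$ bits to describe. So the left side is at least $m^4n-O(m^3n)$, and $\E|O_g|=O(n/m)$. The expected fraction of passing points therefore tends to $1$, which contradicts $\val(\mc T)<1$.
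\end{IEEEproof}

\subsubsection{Proof of Theorem~\ref{thm:main}}
Suppose that the algorithm exists. Given a Turing machine, compute $\mc T$ from Theorem~\ref{thm:BCLV}. Consider all pairs $(m,\beta)$ with $m$ above the threshold of Lemma~\ref{lem:hash} and with $\beta\in(0,1/(10\log|\mc X|)]$ rational. For all such pairs in parallel, run the algorithm on the finitely many inputs
\[
(\Q^\beta_{m,f},\ r_1+11,\ r_2+11),\qquad f\in\mc F_m.
\]
These targets are rational and have full support. Stop as soon as, for some pair, all of its runs have halted. If the machine halts, this never happens, by Lemma~\ref{lem:comp}. If the machine does not halt, it does happen, by Lemma~\ref{lem:sound}. Running the machine itself alongside this search decides the halting problem, a contradiction.\hfill$\blacksquare$

\begin{remark}
The proof of Lemma~\ref{lem:sound} needs only $\Delta=o(m)$, while $r_1+r_2=\Theta(m^6)$. Theorem~\ref{thm:main} therefore remains true with $(\R_1+\R_2)^{1/7}$ in place of $\Delta$.
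\end{remark}

\section{Conclusion}\label{sec:con}
We have shown that the strong coordination capacity region of a line with three or more nodes cannot be computed, or even approximated to within a constant. The obstruction is the correlation between messages on different hops. For the targets built here, a nearly optimal code has to tie its time instants together into a finite graph with prescribed local structure, and no algorithm can tell whether such a graph exists. Exact solutions must therefore come from restrictions on the resources or on the target, as in~\cite{BK,SC,VKB}.

The result concerns methods that work for all alphabets, and our alphabets are very large. It does not decide the problem for binary actions. Nor does it exclude formulas whose auxiliary RVs have no computable cardinality bound.

\appendix
\subsection{Proof of Theorem~\ref{thm:hidden}}\label{app:hidden}
Let $\mu$ denote the law of a random subset, of $\mc Y$ or of $\mc W$, that contains each element independently with probability $1/4$. Given $(V,Y,W)$, each of $A,A',B,B'$ has density at most $4$ with respect to $\mu$.

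\emph{Part A.} We first produce $k$ letters with exactly the target law. Fix $\delta'\in(\delta,1)$. Draw $\lfloor(1-\delta')k/b\rfloor$ independent copies of the block and, independently, the type of $k$ i.i.d.\ letters from $P$. With probability tending to one as $k\to\infty$, no letter occurs more often in the copies than in the type. Form a sequence of that type, beginning with the copies whenever this is possible. Reorder it by an independent uniform permutation $M_0$. The result $(V^k,Y^k,W^k)$ is i.i.d.\ with law $P$, and
\begin{align*}
\tfrac1kH(Y^k|M_0)&\le\tfrac1bH(Y^b)+\delta'\log|\mc Y|+o(1),\\
\tfrac1kH(W^k|M_0)&\le\tfrac1bH(W^b)+\delta'\log|\mc W|+o(1),\\
\tfrac1kI(M_0;V^k)&\le\delta'\log|\mc V|+o(1).
\end{align*}
Draw the four subsets for each letter. By the density bound, they carry at most $8k$ further bits about $M_0$. Next, independently with probability $\beta$, overwrite each triple of actions by a uniform element of $\mc X$. The positions and values of these changes have entropy at most $k$. Adjoin them to $M_0$ to form $M$. The actions $X^k$ now have law $(\Q_P^\beta)^{\otimes k}$, and $I(M;X^k)\le I(M_0;V^k)+9k$. Moreover, $X_1^k$ is generated from $(M,Y^k)$ alone, and $X_3^k$ from $(M,W^k)$ alone.

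Now treat these $k$ letters as one symbol and code over many symbols. Draw an i.i.d.\ codebook for $M$ at a rate slightly above $I(M;X^k)$. Choose a uniform index $I_0$, and generate all other RVs from the chosen codeword. By the soft covering lemma~\cite{Wyner,HV,Cuff}, the expected distance between the law of the actions and the target vanishes. Averaged over the codebook the symbols are i.i.d. So, given the codeword, the $Y$- and $W$-sequences have descriptions at rates slightly above $H(Y^k|M)$ and $H(W^k|M)$ that fail with vanishing probability. Fix a codebook for which all these errors vanish.

Let $I_1$ consist of $I_0$ and the description of $Y$, and let $I_2$ consist of $I_0$ and the description of $W$. Generate the first and third actions from the decoded sequences. This changes the law by a vanishing amount, and the law now factors as
\[
p(I_1)\,p(X_1^n|I_1)\,p(X_2^n,I_2|I_1)\,p(X_3^n|I_2).
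\]
Node~1 draws $I_1$ from $p(I_1|X_1^n)$ using its actual observation, which again changes the law by a vanishing amount. Nodes~2 and~3 apply the last two factors. The rates are $\frac1k[I(M;X^k)+H(Y^k|M)]$ and $\frac1k[I(M;X^k)+H(W^k|M)]$, up to an arbitrarily small excess. Letting $k\to\infty$ and $\delta'\to\delta$ proves Part~A.

\emph{Part B.} We begin with a coupling. For any two laws $\nu,\nu'$ on subsets of $\mc Y$, there is a coupling $(A,A')$ of them such that
\begin{equation}\label{eq:couple}
\E|A\cap A'|\le D(\nu\|\mu)+D(\nu'\|\mu).
\end{equation}
To see this, decide the elements one at a time. Let $q$ and $q'$ be the conditional probabilities, under $\nu$ and $\nu'$, that the next element is included, given the earlier decisions for the same set. Couple the two decisions so that both are inclusions with probability $(q+q'-1)_+\le(q-\frac12)_++(q'-\frac12)_+$. We have $(q-\frac12)_+\le(q-\frac14)^2$, and by Pinsker's inequality this is at most the relative entropy of Bernoulli$(q)$ from Bernoulli$(\frac14)$. The chain rule gives \eqref{eq:couple}.

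Take an $\varepsilon$-code for $\Q_P^\beta$ at rates exceeding the given ones by $\varepsilon$. In the rest of this proof, $o(1)$ tends to zero with $\varepsilon+\beta$, uniformly in $n$. Write the actions at time $i$ as $A_i$, $(V_i,A_i',B_i')$ and $B_i$, and put
\[
U=(M_c,I_1),\qquad U'=(M_c,I_2),\qquad M=(A'^n,B'^n).
\]
Given $(U,U')$, the three action sequences are independent. The conditional law of the first depends only on $U$, and that of the third only on $U'$.

Under $\Q_P$ we have $H(V|A',B')\ge\log|\mc V|-4$, and each subset has relative entropy at most $2$ from $\mu$. Entropy per letter is continuous in total variation, uniformly in $n$. This gives the claimed bound on $H(V^n|M)$. It also shows that $A^n$ and $A'^n$ each have relative entropy at most $n(2+o(1))$ from $\mu^{\otimes n}$. Since relative entropy from a product measure is superadditive,
\begin{equation}\label{eq:divsum}
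\sum_{i=1}^n\E\big[D(P_{A_i|U}\|\mu)+D(P_{A_i'|U}\|\mu)\big]\le2H(U)+n(4+o(1)).
\end{equation}

Let $\eta=(\varepsilon+\beta)^{1/4}$. Call a value of an action at time $i$ \emph{likely} if its probability given $(U,U')$ is at least $\eta$. Among the likely values of $A_i$, let $\tilde A_i$ minimize $|\tilde A_i\cap A_i'|$, and put $\Gamma_i=\tilde A_i\cap A_i'$. This list is a function of $(U,A_i')$. Define $\tilde B_i$ and $\Gamma_i'=\tilde B_i\cap B_i'$ in the same way from $(U',B_i')$.

Apply \eqref{eq:couple} to $P_{A_i|U}$ and $P_{A_i'|U}$. The first set of the coupling is likely except with probability $\eta|\mc X_1|$, and when it is likely it competes in the minimum. By \eqref{eq:divsum},
\begin{equation}\label{eq:list}
\frac1n\sum_{i=1}^n\E|\Gamma_i|\le2(\R_c+\R_1)+4+o(1).
\end{equation}

The actions at time $i$ lie outside $\mathsf{supp}(\Q_P)$ with probability at most $\eta^4$. By Markov's inequality, except with probability $\eta$, the conditional probability of this event given $(U,U')$ is below $\eta^3$. In that case, by conditional independence, every triple of likely values lies in $\mathsf{supp}(\Q_P)$. Also, the actual value $(V_i,A_i',B_i')$ is likely except with probability $\eta|\mc X_2|$. So with probability $1-o(1)$, the triple $(\tilde A_i,(V_i,A_i',B_i'),\tilde B_i)$ lies in $\mathsf{supp}(\Q_P)$. This means that some $(Y_i,W_i)\in\Gamma_i\times\Gamma_i'$ satisfies $P(V_i,Y_i,W_i)>0$. Choose such a pair when one exists, and otherwise choose any pair with $P(V_i,Y_i,W_i)>0$. Then
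\[
H(Y^n|M)\le H(U)+\sum_{i=1}^nH(Y_i|U,A_i')\le H(U)+\sum_{i=1}^n\big(1+\E\log(1+|\Gamma_i|)+o(1)\big).
\]
Jensen's inequality and \eqref{eq:list} give the claimed bound when $\varepsilon$ and $\beta$ are small. The bound for $W^n$ is symmetric.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:hash}}\label{app:hash}
Let $\Lambda$ be the set of labels, and take $m$ large enough that $|\Lambda|\le2^{2m^6}$. Restrict $\pi$ to the light pairs and round each entry up to a multiple of $2^{-4\ell}$. The resulting measure has total mass at most $2$, and the atoms of its marginals are at most $2^{1-3m}$. There are at most $2^{(4\ell+1)2^{2\ell}}$ rounded measures with these two properties, and it suffices to treat them.

Fix one such measure, and choose all values $T_\lambda(\omega)$ independently and uniformly. We use the Chernoff bound in the following form: a sum of independent terms in $[0,a]$ with mean at most $\theta$ exceeds $2\theta$ with probability at most $e^{-\theta/(3a)}$. With $a=2^{1-3m}$, the set $\{T_\lambda(\omega)=t\}$ has mass at most $2^{2-m}$, except with probability $e^{-2^{2m}/3}$. Condition on such a $T_\lambda$, and let $\lambda'\ne\lambda$. The subset on which also $T_{\lambda'}(\omega')=t'$ has mass at most $2^{3-2m}$, except with probability $e^{-2^{m+1}/3}$.

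Call $(\lambda,\lambda')$ \emph{bad} if the bound in \eqref{eq:hash} fails for the rounded measure and some $t,t'$. For large $m$, each pair is bad with probability at most $|\Lambda|^{-2}/4$. Pairs with no label in common are independent. So, for $r=2^{3\ell-1}$, the probability that there are $r$ disjoint bad pairs is at most $4^{-r}$. By a union bound, some $T$ has fewer than $r$ disjoint bad pairs for every rounded measure. Such a $T$ can be found by exhaustive search. Let $\mc E(\pi)$ consist of the labels in a maximal family of disjoint bad pairs. It has at most $2^{3\ell}$ elements and meets every bad pair.\hfill$\blacksquare$

\subsection{The Cost of Fresh Slots}\label{app:score}
In this appendix and the next, \eqref{eq:H1} and \eqref{eq:H2} are in force, and all entropies and conditional laws are conditioned on $M$. Statements about ``all but $o(N)$'' slots are meant in expectation. We often use the fact that a random set of left slots, or of right slots, has entropy at most $N$.

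For RVs $\xi_s$ of $k$ bits and a set $\mc K$ of at most $N$ slots determined by $S$, define the \emph{deficiency}
\[
\dfc(\xi_{\mc K}|S)=k\,\E|\mc K|-H(\xi_{\mc K}|S).
\]
It does not increase when $\mc K$ is replaced by a subset determined by $S$. Suppose that $S$ also determines an order on $\mc K$. Suppose further that each $s\in\mc K$ has a list of at most $2^{k/2}$ values, determined by $S$ and the earlier $\xi$'s. Fano's inequality and the chain rule give
\begin{equation}\label{eq:fano}
\E\,\big|\{s\in\mc K:\xi_s\text{ is in its list}\}\big|\le\frac2k\big(\dfc(\xi_{\mc K}|S)+N\big).
\end{equation}

Call an RV $\Sigma$ \emph{admissible} if
\begin{equation}\label{eq:adm}
I(\bo;\bZ,\Sigma)\le mN+o(mN)\quad\text{and}\quad I(\bl;\bo,\Sigma)=O(m^3N).
\end{equation}
Since $H(\bo)=O(m^3N)$, every $\Sigma$ of entropy $O(N)$ is admissible.

A \emph{schedule} is a sequence of steps determined by $\Sigma$. Each step is a left slot, a right slot, or a pair consisting of one of each, and no slot is repeated. The \emph{state} $S$ before a step consists of $\Sigma$, the $Z_j$ of the earlier left slots, and the $\omega_i$ of the earlier right slots. Let $\pi$ be the conditional law, given $S$, of the two words of the step, where a single word is counted twice. A word of the step is \emph{fresh} if its probability given $S$ is at most $2^{-3m}$. A label of the step is \emph{fresh} if it is outside $\mc E(\pi)$. Thus a word or label that is not fresh lies in a list determined by $S$, of size at most $2^{3m}$ or $2^{3\ell}$, respectively.

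A step \emph{scores} $0$ unless all of its words and labels are fresh. Otherwise it scores $2$ if it is a pair with different labels, and $1$ in all other cases.

\begin{lemma}\label{lem:score}
For every schedule with admissible $\Sigma$:
\begin{itemize}
\item[A.] the expected total score is at most $N+o(N)$; and
\item[B.] all but $o(N)$ of the scheduled left labels and right words are fresh.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
We argue for each value of $\Sigma$ and then average. Consider a step with left slot $j$ and right slot $i$, omitting the terms of a slot that is absent. Passing to the next state lowers $H(\bo|S)$ by $I(\bo;Z_j|S)+H(\omega_i|S,Z_j)$. It lowers $H(\bo|S,\bZ)$ by $H(\omega_i|S,\bZ)\le H(\omega_i|S,Z_j,Z_i)$. Hence it lowers $I(\bo;\bZ|S)$ by at least
\[
\Phi=I(\bo;Z_j|S)+I(\omega_i;Z_i|S,Z_j).
\]
So the sum of $\Phi$ over all steps is at most $I(\bo;\bZ|\Sigma)\le mN+o(mN)$. Let $\zeta$ be the score of the step. There are at most $2N$ steps, so Part~A follows once we show that
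\begin{equation}\label{eq:step}
\Phi+2\log3\ge(m-2)\,\E\zeta.
\end{equation}

For a single slot $s$, the left side is at least $I(\omega_s;Z_s,\zeta|S)$. When $\zeta=1$, the posterior of $\omega_s$ given $(S,Z_s,\zeta)$ is supported on a set of prior probability at most $2^{2-m}$, by \eqref{eq:hash}. This gives \eqref{eq:step}.

For a pair, the left side of \eqref{eq:step} is at least
\[
I(\omega_j,\omega_i;Z_j,\zeta|S)+I(\omega_i;Z_i|S,Z_j,\zeta)=I(\omega_j;Z_j,\zeta|S,\omega_i)+I(\omega_i;Z_j,Z_i,\zeta|S).
\]
Fix $S$. For a given $Z_j=(\lambda_j,t_j)$, let $g(\omega')$ be the conditional $\pi$-probability of the set $\{\omega:(\omega,\omega')\text{ is light},\ T_{\lambda_j}(\omega)=t_j\}$, given that the second word is $\omega'$. When $\zeta\ge1$, the posterior of $\omega_j$ is supported on this set with $\omega'=\omega_i$. So the first term on the right is at least $\E[\mathbf 1\{\zeta\ge1\}\log(1/g(\omega_i))]$. The second term is the expected relative entropy of the posterior of $\omega_i$ from its prior $\pi_2$. Add the two terms and apply the log-sum inequality. Each value of $(Z_j,Z_i,\zeta)$ with $\zeta\ge1$ then contributes at least
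\[
-\log\sum_{\omega':\,T_{\lambda_i}(\omega')=t_i}\pi_2(\omega')g(\omega')\ge(m-2)\zeta,
\]
by \eqref{eq:hash}. Values with $\zeta=0$ contribute a nonnegative amount. This proves \eqref{eq:step}.

For Part~B, the state is a function of $(\Sigma,\bo,\kappa_{\mc L},p_{\mc L})$ and the $\alpha_j$ of the earlier left slots. It is also a function of $(\Sigma,\bZ,u_{\mc R})$ and the $w_i$ of the earlier right slots. By \eqref{eq:H1} and \eqref{eq:adm},
\[
\dfc(\alpha_{\mc L}|\Sigma,\bo,\kappa_{\mc L},p_{\mc L})=O(m^5N),\qquad\dfc(w_{\mc R}|\Sigma,\bZ,u_{\mc R})=O(m^2N).
\]
Apply \eqref{eq:fano} with $k=m^6$ and with $k=m^3$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:match}}\label{app:match}
We use two normalized entropies,
\[
H_\kappa(\cdot)=m^{-5}H(\cdot\,|\alpha_{\mc L},\bo),\qquad H_u(\cdot)=m^{-2}H(\cdot\,|w_{\mc R}).
\]
By \eqref{eq:H1} and Table~\ref{tab}, all random sets $J\subseteq\mc L$ and $C\subseteq\mc R$ satisfy
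\begin{align}
H_\kappa(\kappa_C)&=\E|C|+o(N),&H_\kappa(\lambda_J)&\le\E|J|+o(N),\label{eq:capk}\\
H_u(u_J)&=\E|J|+o(N),&H_u(\omega_C)&\le\E|C|+o(N).\label{eq:capu}
\end{align}
The upper bounds count bits. The lower bounds hold for the full sets $\mc R$ and $\mc L$, and follow in general by subtracting the upper bound for the complement. Write $\xi\to\xi'$ if $H_\kappa(\xi'|\xi)=o(N)$. We call $(M,\bl,\bo)$ the \emph{data}. All error terms are uniform in the sets involved.

\emph{Step 1: A set of left labels determines equally many right keys $\kappa_i$.} For a fixed $J\subseteq\mc L$, let $C(J)$ be the set of $i\in\mc R$ such that the realized value of $\kappa_i$ has probability at least $2^{-m^4}$ given $(\lambda_J,\bo)$. Each such value takes at most $m^4$ bits to describe, so $\lambda_J\to\kappa_{C(J)}$.

Schedule the slots of $J$ and then all of $\mc R$, one at a time, with $\Sigma$ constant. The states before the left steps are functions of $\bZ$, and $\dfc(u_{\mc L}|\bZ)=O(mN)$. By \eqref{eq:fano}, all but $o(N)$ of the left words are fresh. The states before the right steps are functions of $(\lambda_J,\bo)$. So the probability that $i\notin C(J)$ and $\lambda_i$ is not fresh is at most $2^{3\ell-m^4}=o(1)$. Lemma~\ref{lem:score} now gives $|J|+N-\E|C(J)|\le N+o(N)$. Together with \eqref{eq:capk}, this yields
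\[
|J|-o(N)\le\E|C(J)|\le H_\kappa(\kappa_{C(J)})+o(N)\le H_\kappa(\lambda_J)+o(N)\le|J|+o(N).
\]
All these quantities are therefore equal up to $o(N)$, and $\kappa_{C(J)}\to\lambda_J$ as well. Taking $J=\mc L$ and subtracting complements shows that
\begin{equation}\label{eq:full}
H_\kappa(\lambda_J)=\E|J|+o(N)\quad\text{for every random }J\subseteq\mc L.
\end{equation}

\emph{Step 2: The map $J\mapsto C(J)$ is nearly additive.} Let $J$ be the disjoint union of fixed sets $J_1$ and $J_2$, and put $C_k=C(J_k)$. Since $\kappa_{C_1\cup C_2}\to\lambda_J$, we have $\E|C_1\cup C_2|\ge|J|-o(N)$, and hence $\E|C_1\cap C_2|=o(N)$. Since $\lambda_J\to\kappa_{C_1\cup C_2\cup C(J)}$, we have $\E|C_1\cup C_2\cup C(J)|\le|J|+o(N)$. So $C(J)$ and $C_1\cup C_2$ differ in $o(N)$ elements. With $F_i(J)=\mathbf 1\{i\in C(J)\}$, we conclude that
\begin{equation}\label{eq:add}
\sum_{i\in\mc R}\Pr\big[F_i(J_1\cup J_2)\ne F_i(J_1)+F_i(J_2)\big]=o(N).
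\end{equation}

\emph{Step 3: The map comes from a bijection.} Let $J,J'$ be independent uniform subsets of $\mc L$, independent of the data. Split their symmetric difference $J\triangle J'$ uniformly at random into $J_1$ and $J_2$. Put $J''=(J\cap J')\cup J_1$ and $J'''=(J\cap J')\cup J_2$. Apply \eqref{eq:add} to each of $J,J',J'',J'''$, separating off $J\cap J'$. Apply it also to the two splittings of $J\triangle J'$, into $J\setminus J'$ and $J'\setminus J$, and into $J_1$ and $J_2$. When all six identities hold, the function $f_i=1-2F_i$ satisfies
\begin{equation}\label{eq:tests}
f_i(J)f_i(J')=f_i(J\triangle J'),\qquad f_i(J)+f_i(J')=f_i(J'')+f_i(J''').
\end{equation}
Let $\epsilon_i$ be the probability, given the data, that \eqref{eq:tests} fails. Then $\E\sum_i\epsilon_i=o(N)$.

Fix the data, and expand $f_i(J)=\sum_{A\subseteq\mc L}\hat f_i(A)(-1)^{|A\cap J|}$. The first identity gives $\sum_A\hat f_i(A)^3\ge1-2\epsilon_i$. By Parseval's identity, some $A^*$ has $\hat f_i(A^*)\ge1-2\epsilon_i$. Next, $(J'',J''')$ is obtained from $(J,J')$ by swapping the two memberships of each element independently with probability $1/2$. The mean square of the difference between the two sides of the second identity is therefore
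\[
\sum_{A\ne\emptyset}\big(4-8\cdot2^{-|A|}\big)\hat f_i(A)^2\le16\epsilon_i.
\]
If $\epsilon_i<1/20$, this forces $|A^*|\le1$. Then $F_i$ agrees, except on a fraction $\epsilon_i$ of its inputs, with the constant $0$ or with $\mathbf 1\{j\in J\}$ for some $j$. Since $\E|C(J)|=N/2+o(N)$, the constant occurs for only $o(N)$ indices $i$.

We obtain a map $\sigma:\mc R\to\mc L$, determined by the data, such that $C(J)$ and $\sigma^{-1}(J)$ differ in $o(N)$ elements. By Step~1,
\begin{equation}\label{eq:equiv}
\lambda_J\to\kappa_{\sigma^{-1}(J)}\quad\text{and}\quad\kappa_{\sigma^{-1}(J)}\to\lambda_J
\end{equation}
whenever $J$ is uniform and independent of the data.

Form $\tilde J$ from $J$ by redrawing the membership of the elements outside $\sigma(\mc R)$. Then $\tilde J$ is also uniform and independent of the data, and $\sigma^{-1}(\tilde J)=\sigma^{-1}(J)$. So $\kappa_{\sigma^{-1}(J)}\to\lambda_{J\cup\tilde J}$. By \eqref{eq:capk} and \eqref{eq:full},
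\[
\tfrac N2+\tfrac14\E|\mc L\setminus\sigma(\mc R)|=\E|J\cup\tilde J|\le\tfrac N2+o(N).
\]
Changing $\sigma$ at $o(N)$ points makes it a bijection and preserves \eqref{eq:equiv}.

From now on, $C$ is a uniform subset of $\mc R$, independent of the data. Then $\sigma(C)$ is also uniform and independent of the data, so \eqref{eq:equiv} gives $H_\kappa(\kappa_C,\lambda_{\sigma(C)})\le N/2+o(N)$. For admissible $\Sigma$, we have $H(\kappa_{\mc R}|\Sigma,\bo,\alpha_{\mc L})\ge m^5(N-o(N))$. Subtracting, we find that every admissible $\Sigma$ that includes $C$ satisfies
\begin{equation}\label{eq:defk}
\dfc\big(\kappa_{\mc R\setminus C}\,\big|\,\Sigma,\bo,\lambda_{\sigma(C)}\big)=o(m^5N).
\end{equation}

\emph{Step 4: The words follow the same bijection.} Take $\Sigma=(C,\sigma(C))$. Schedule $C$, then $\sigma(C)$, then $\mc R\setminus C$, one slot at a time. All but $o(N)$ right labels are fresh. For $C$ this follows from \eqref{eq:fano} and $\dfc(\kappa_{\mc R}|\Sigma,\bo)=O(m^3N)$, and for $\mc R\setminus C$ it follows from \eqref{eq:fano} and \eqref{eq:defk}. By Lemma~\ref{lem:score}, the right slots score $N-o(N)$, and hence the left slots score $o(N)$.

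All but $o(N)$ left labels are fresh. So all but $o(N)$ of the words in $\sigma(C)$ are not fresh, and these lie in lists of size $2^{3m}$ determined by $(\Sigma,\bZ,\omega_C)$. Thus $H(u_{\sigma(C)}|\Sigma,\bZ,\omega_C)=o(m^2N)$. Removing $\Sigma$ and $\bZ$ from the conditioning costs at most $H(\Sigma)+I(\bo;\bZ|\Sigma)=O(mN)$. Therefore
\begin{equation}\label{eq:words}
H_u(u_{\sigma(C)}|\omega_C)=o(N).
\end{equation}
By \eqref{eq:capu}, $H_u(\omega_C,u_{\sigma(C)})\le N/2+o(N)$. For admissible $\Sigma$, we have $H(u_{\mc L}|\Sigma,\bZ,w_{\mc R})\ge m^2(N-o(N))$. Subtracting as before,
\begin{equation}\label{eq:defu}
\dfc\big(u_{\mc L\setminus\sigma(C)}\,\big|\,\Sigma,\bZ,\omega_C,\sigma(C)\big)=o(m^2N).
\end{equation}

\emph{Step 5: Most of the bijection is admissible.} Given the data, draw independently a copy $\bl'$ from the law of $\bl$ given $\bo$, and a copy $\bo''$ from the law of $\bo$ given $\bZ$. Let $\sigma'$ and $\sigma''$ be the bijections computed from $(M,\bl',\bo)$ and $(M,\bl,\bo'')$. Both triples have the same law as the data.

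Relation \eqref{eq:words} involves only the joint law of $(M,\bo,\sigma,C)$, so it also holds for $\sigma'$. By \eqref{eq:capu}, $\E|\sigma(C)\cup\sigma'(C)|\le N/2+o(N)$. An element of $\mc L$ lies in this union with probability $1/2$ if its two preimages agree, and with probability $3/4$ otherwise. Hence $\sigma$ and $\sigma'$ agree at all but $o(N)$ points.

Similarly, $H(\kappa_{\sigma^{-1}(J)}|\lambda_J,\alpha_{\mc L})=o(m^5N)$, by \eqref{eq:equiv} and $H(\bo)=O(m^3N)$. This involves only the joint law of $(M,\bl,\sigma,J)$, so it also holds for $\sigma''$. By \eqref{eq:capk}, $\E|\sigma^{-1}(J)\cup\sigma''^{-1}(J)|\le N/2+o(N)$. Hence $\sigma$ and $\sigma''$ agree at all but $o(N)$ points.

Let $G\subseteq\mc R$ be the set on which all three bijections agree, and let $\sigma_G$ be their common restriction. Given $M$, it is a function of $(G,\bZ,\bo'')$ and also a function of $(G,\bo,\bl')$. Consequently,
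\[
I(\bo;\bZ,\sigma_G)\le I(\bo;\bZ)+N,\qquad I(\bl;\bo,\sigma_G)\le I(\bl;\bo)+N.
\]
With $C$ drawn independently of everything else, $\Sigma=(\sigma_G,C)$ is admissible.

\emph{Step 6: Matched labels are equal.} Use this $\Sigma$. Schedule the pairs $(\sigma(i),i)$ for $i\in C\cap G$, in a fixed order of $\mc R$, and then the remaining right slots one at a time. By Lemma~\ref{lem:score}.B, all but $o(N)$ left labels and right words are fresh. By \eqref{eq:fano} and \eqref{eq:defk}, so are all but $o(N)$ labels in $\mc R\setminus C$. The set $C\setminus G$ has only $o(N)$ elements.

It remains to treat the right labels and left words in the pairs. Consider the lists of values of $\kappa_i$ and $u_{\sigma(i)}$ that arise from labels and words that are not fresh at the pair of $i$. They depend on $C$ only through its elements before $i$. They can therefore be defined for every $i\in G$, and the events that $\kappa_i$ or $u_{\sigma(i)}$ falls in its list are independent of whether $i\in C$. The expected number of such events over $G\cap C$ thus equals the expected number over $G\setminus C$. The lists are determined by $(\Sigma,\bo,\lambda_{\sigma(C)})$, and also by $(\Sigma,\bZ,\omega_C)$. By \eqref{eq:fano}, \eqref{eq:defk} and \eqref{eq:defu}, the expected number over $G\setminus C$ is $o(N)$.

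The schedule has $N$ steps, and we have shown that all but $o(N)$ of them have a positive score. Its expected total score is therefore at least
\[
N-o(N)+\tfrac12\,\E\,\big|\{i\in G:\lambda_i\ne\lambda_{\sigma(i)}\}\big|.
\]
By Lemma~\ref{lem:score}.A, the last term is $o(N)$. Take $\tau=\sigma'$. It agrees with $\sigma$ on $G$, and $I(\bl;\tau)\le I(\bl;\bo,\bl')=I(\bl;\bo)=O(m^3N)$.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{CPC} P.~W. Cuff, H.~H. Permuter, and T.~M. Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4181--4206, 2010.
\bibitem{Wyner} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~163--179, 1975.
\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{BDHSW} C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
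\bibitem{BK} M.~R. Bloch and J.~Kliewer, ``Strong coordination over a line network,'' in \emph{Proc. IEEE ISIT}, 2013, arXiv:1305.5992.
\bibitem{SC} S.~Satpathy and P.~Cuff, ``Secure cascade channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016.
\bibitem{VKB} B.~N. Vellambi, J.~Kliewer, and M.~R. Bloch, ``Strong coordination over multi-hop line networks,'' arXiv:1602.09001, 2016.
\bibitem{Li} C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461, 2022.
\bibitem{KY} L.~K\"uhne and G.~Yashfe, ``On entropic and almost multilinear representability of matroids,'' arXiv:2206.03465, 2022.
\bibitem{HLL} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{BV} R.~Bruno and U.~Vaccaro, ``Wyner's common information and the common entropy are NP-hard to compute,'' arXiv:2610.15402, 2026.
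\bibitem{Korner} J.~K\"orner, ``The concept of single-letterization in information theory,'' in \emph{Open Problems in Communication and Computation}. Springer, 1987.
\bibitem{LiFO} C.~T. Li, ``First-order theory of probabilistic independence and single-letter characterizations of capacity regions,'' arXiv:2108.07324, 2021.
\bibitem{BCLV} L.~Bowen, M.~Chapman, A.~Lubotzky, and T.~Vidick, ``The Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110, 2024.
\bibitem{BCV} L.~Bowen, M.~Chapman, and T.~Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173.
\bibitem{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen, ``$\mathsf{MIP}^*=\mathsf{RE}$,'' arXiv:2001.04383, 2020.
\bibitem{BP} G.~Braun and S.~Pokutta, ``Common information and unique disjointness,'' \emph{Algorithmica}, vol.~76, 2016.
\bibitem{Marton} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, 1986.
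\bibitem{BLR} M.~Blum, M.~Luby, and R.~Rubinfeld, ``Self-testing/correcting with applications to numerical problems,'' \emph{J. Comput. Syst. Sci.}, vol.~47, no.~3, 1993.
\bibitem{BCHKS} M.~Bellare, D.~Coppersmith, J.~H{\aa}stad, M.~Kiwi, and M.~Sudan, ``Linearity testing in characteristic two,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, 1996.
\bibitem{HV} T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.
\end{thebibliography}
\end{document}
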